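\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{Assumption}

\title[Magneto-Coriolis waves without stationary phase]
{Dispersion of magneto-Coriolis waves without stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $3$-D ideal rotating MHD equations near a constant magnetic field
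parallel to the rotation axis. Knobel and Yao proved $t^{-1}$ decay for phases
$\xi_3h(|\xi|)$ and deduced an almost quadratic lower bound on the lifespan of
small solutions. We give a short proof of both results, in which one explicit
identity replaces the stationary phase analysis. The lifespan bound is
obtained for all data in $H^N$, $N>7/2$, with no smallness or $L^1$ condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a conducting fluid such as a planetary core, a uniform magnetic field
carries Alfv\'en waves, which travel without spreading. Rotation turns them
into magneto-Coriolis waves, which do spread, and this delays the possible
breakdown of smooth solutions. Knobel and Yao \cite{KY26} recently quantified
both effects. The aim of this note is to derive their theorems from an
elementary computation.

For $\alpha,\Omega\in\R\setminus\{0\}$, the velocity $u$ and the perturbation
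$b$ of the magnetic field $\alpha e_3$ satisfy, on $\R^3$,
\begin{equation}\label{eq:nl}
\begin{aligned}
\p_tu+(u\cdot\nabla)u+2\Omega e_3\wedge u+\nabla p
  &=\alpha\p_3b+(b\cdot\nabla)b,\\
\p_tb+(u\cdot\nabla)b&=\alpha\p_3u+(b\cdot\nabla)u,\\
\dive u=\dive b&=0.
\end{aligned}
\end{equation}
We write $U=(u,b)$, denote by $\cH^N$ the space of pairs of divergence-free
fields in $H^N(\R^3)$, and set
\[
\zeta=\frac{\alpha^2|\Omega|}{\Omega^2+\alpha^2}.
\]
Let $\cL(t)$ be the solution operator of the linearized system
\begin{equation}\label{eq:lin}
\p_tu+2\Omega e_3\wedge u+\nabla p=\alpha\p_3b,\qquad
\p_tb=\alpha\p_3u,\qquad \dive u=\dive b=0.
\end{equation}
It splits into four scalar evolutions of the form
\[
I_h(t)f=\mathcal F^{-1}\bigl(e^{-it\xi_3h(|\xi|)}\hat f\,\bigr).
\]

\begin{prop}\label{prop:rep}
There are Fourier multipliers $\Pi_{\kappa\nu}$, $\kappa,\nu\in\{\pm1\}$,
which act as orthogonal projections on every $\cH^N$, such that
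\[
\cL(t)=\sum_{\kappa,\nu}I_{h_{\kappa\nu}}(t)\,\Pi_{\kappa\nu},\qquad
h_{\kappa\nu}(r)=\frac{\kappa\Omega+\nu\sqrt{\Omega^2+\alpha^2r^2}}{r}.
\]
\end{prop}

\begin{cor}[linear decay]\label{cor:decay}
There is an absolute constant $C$ such that, for $U_0\in\cH^0$ and $t>0$,
\[
\|\cL(t)U_0\|_{L^\infty}\le\frac{C}{\zeta t}
\bigl(\|U_0\|_{\dot B^1_{1,1}}+\|U_0\|_{\dot B^3_{1,1}}\bigr).
\]
\end{cor}

The main result concerns the nonlinear system.

\begin{theorem}\label{thm:main}
For every real $N>7/2$ there is $c>0$, depending only on $N$, with the
following property. If $U_0\in\cH^N$ and $\|U_0\|_{H^N}=\eps>0$, then
\eqref{eq:nl} has a unique solution $U\in C([0,T];\cH^N)$ with $U(0)=U_0$,
where
\[
T=\frac{c\,\zeta}{\eps^2\log(2+\zeta^2\eps^{-2})},
\qquad\text{and}\qquad
\sup_{0\le t\le T}\|U(t)\|_{H^N}\le2\eps .
\]
\end{theorem}

\begin{remark}
The main theorem of \cite{KY26} has the same conclusion. It assumes in
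addition that $N>6$, that $\eps<c_0\min(1,\zeta)$, and that $U_0$ is small in
$W^{N-1,1}$.
\end{remark}

\subsection{Literature overview}
Alfv\'en waves were identified in \cite{Alf42}, and their modification by
rotation goes back to Lehnert \cite{Leh54}. In \cite{KY26} the decay of $I_h$
is proved by diagonalizing the Hessian of the phase, splitting the sphere into
two regions, and applying two-dimensional stationary phase on small balls with
frozen eigendirections. The lifespan then follows from the
$L^1$--$L^\infty$ scheme of Elgindi and Widmayer \cite{EW15}.

The closest precedent for our linear argument is the work of Hickman, Linares,
Ria\~no, Rogers and Wright \cite[Proposition~3.1]{HLR19} on $h(r)=r$, extended
by Schippa \cite{Sch20} to $h(r)=r^a$, $a\ge1$. The idea of integrating over
spheres first is theirs. In three dimensions they go on to distinguish several
ranges of $x$, cut the radial integral along sublevel sets, and locate the
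critical points of the radial phase using the formula for $h$. Our
contribution is the identity \eqref{eq:identity} below, which replaces these
steps and works for every profile with $h'\ne0$.

The nonlinear argument follows a known pattern. We use the $TT^*$ method
\cite{Tom75,GV92}, with the usual logarithmic loss at the endpoint. Strichartz
estimates were used to prolong rotating Euler flows by Dutrifoy \cite{Dut05}
and by Koh, Lee and Takada \cite{KLT14}. Our bootstrap has the form used by Ko,
Pausader, Takada and Widmayer \cite{KPTW26}, who reach times
$\eps^{-q/(q-1)}$, $q>2$, for rotating Euler flows in $H^N$, $N>7/2$.

\subsection{Dispersive estimates for general profiles}
We also recover the abstract decay theorem of \cite{KY26}.

\begin{ass}\label{ass:h}
The function $h\in C^2((0,\infty);\R)$ satisfies, for all $r>0$,
\[
|h'(r)|\ge c_1\min\{\zeta_0r^{-m_0},\zeta_\infty r^{-m_\infty}\},
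\qquad r|h''(r)|\le M|h'(r)|,
\]
with constants $c_1,M,\zeta_0,\zeta_\infty>0$ and $m_0,m_\infty\ge0$.
\end{ass}

\begin{theorem}\label{thm:disp}
Under Assumption~\ref{ass:h}, for $f\in L^2(\R^3)$ and $t>0$,
\[
\|I_h(t)f\|_{L^\infty}\le\frac Ct
\Bigl(\zeta_0^{-1}\|f\|_{\dot B^{1+m_0}_{1,1}}
+\zeta_\infty^{-1}\|f\|_{\dot B^{1+m_\infty}_{1,1}}\Bigr),
\]
where $C$ depends only on $c_1,M,m_0,m_\infty$.
\end{theorem}

\begin{remark}
The first inequality in Assumption~\ref{ass:h} is condition (A) of
\cite{KY26}, and the second is implied by their condition (C). Their
conditions (B) and (D), on stationary points and on $h'''$, are not needed.
\end{remark}

\subsection{Proof strategy and overview}
On each sphere $|\xi|=r$ the phase is linear in $\xi$, so the kernel of $I_h$
is an explicit integral in $r$. In Section~\ref{sec:disp} we write its
integrand as an exact derivative plus harmless terms. In Section~\ref{sec:mcw}
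we diagonalize \eqref{eq:lin}, turn the kernel bound into an
$L^1_tL^\infty_x$ estimate, and close a continuity argument. No result of
\cite{KY26} is used. The proof of Theorem~\ref{thm:main} needs no frequency
decomposition; Besov spaces enter only Theorem~\ref{thm:disp} and
Corollary~\ref{cor:decay}, whose statements involve them.

\section{Preliminaries}

We write $\langle r\rangle=(1+r^2)^{1/2}$ and
$\|f\|_{H^s}=\|\langle D\rangle^sf\|_{L^2}$. Constants never depend on
$\alpha$ or $\Omega$. Fix $\varphi,\psi\in C_c^\infty((\frac14,4))$ with
$\sum_{j\in\Z}\varphi(2^{-j}r)=1$ for $r>0$ and $\psi\varphi=\varphi$, and put
\[
\dot\Delta_j=\varphi(2^{-j}|D|),\qquad
\|f\|_{\dot B^s_{1,1}}=\sum_{j\in\Z}2^{js}\|\dot\Delta_jf\|_{L^1}.
\]

After applying the Leray projection $\mathbb P$, system \eqref{eq:nl} reads
$\p_tU=LU+Q(U)$, where
\begin{align*}
LU&=\bigl(\alpha\p_3b-2\Omega\,\mathbb P(e_3\wedge u),\ \alpha\p_3u\bigr),\\
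Q(U)&=\bigl(\mathbb P\dive(b\otimes b-u\otimes u),\ \curl(u\wedge b)\bigr).
\end{align*}
Both components of $Q(U)$ are divergence-free. The product estimate
$\|fg\|_{H^N}\lesssim\|f\|_{L^\infty}\|g\|_{H^N}+\|f\|_{H^N}\|g\|_{L^\infty}$,
valid for $N>0$ \cite{KP88}, gives
\begin{equation}\label{eq:tame}
\|Q(U)\|_{H^{N-1}}\lesssim\|U\|_{L^\infty}\|U\|_{H^N}.
\end{equation}
As in \cite{KY26}, we rely on the classical local theory. Its proof is
recalled in the appendix.

\begin{prop}\label{prop:local}
Let $N>5/2$ and $U_0\in\cH^N$. Then \eqref{eq:nl} has a unique maximal
solution $U\in C([0,T_{\max});\cH^N)$ with $U(0)=U_0$. Its $H^N$ norm is
unbounded if $T_{\max}<\infty$, and for some $C_0=C_0(N)>0$,
\begin{equation}\label{eq:energy}
\|U(t)\|_{H^N}\le\|U_0\|_{H^N}
\exp\Bigl(C_0\int_0^t\|\nabla U(\tau)\|_{L^\infty}\,d\tau\Bigr).
\end{equation}
\end{prop}

\section{Proof of the dispersive estimate}\label{sec:disp}

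All the decay in this paper comes from the following lemma.

\begin{lemma}\label{lem:kernel}
Let $h\in C^2((0,\infty);\R)$ with $h'$ nowhere zero. Let
$m\in C^1((0,\infty))$ satisfy $\int_0^\infty r^2|m|\,dr<\infty$ and
$m/h'\to0$ as $r\to\infty$. Then, for $x\in\R^3$ and $t\neq0$,
\[
\Bigl|\int_{\R^3}e^{i(x\cdot\xi-t\xi_3h(|\xi|))}m(|\xi|)\,d\xi\Bigr|
\le\frac{32\pi}{|t|}\int_0^\infty r\,\Bigl|\Bigl(\frac m{h'}\Bigr)'\Bigr|\,dr .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
Take $m(r)=\psi(2^{-j}r)$. Then $r|(m/h')'|\le(r|m'|+M|m|)/|h'|$, so by
Lemma~\ref{lem:kernel} the convolution kernel of $I_h(t)\psi(2^{-j}|D|)$ is
bounded by
\[
\frac Ct\int_{2^{j-2}}^{2^{j+2}}\frac{dr}{|h'(r)|}
\lesssim\frac1t\bigl(\zeta_0^{-1}2^{(1+m_0)j}
+\zeta_\infty^{-1}2^{(1+m_\infty)j}\bigr).
\]
Convolve with $\dot\Delta_jf$ and sum over $j$.
\end{proof}

\subsection{The radial identity}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
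Call the integral on the left $K$. By continuity in $x$, we may assume that
$a:=(x_1^2+x_2^2)^{1/2}>0$. Put
\[
z=z(r)=x_3-th(r),\qquad \rho=\sqrt{a^2+z^2},\qquad w=m/h'.
\]
On the sphere $|\xi|=r$ the phase equals $\xi\cdot(x_1,x_2,z)$, so the
exponential has mean value $\sin(r\rho)/(r\rho)$ there. Since $m=-wz'/t$,
\begin{equation}\label{eq:radial}
K=-\frac{4\pi}{t}\int_0^\infty w\,\frac{r\sin(r\rho)}{\rho}\,z'\,dr .
\end{equation}

For the moment regard $r$ and $z$ as independent variables, and let
\[
F(r,z)=\frac{z\,(1-\cos(r\rho))}{\rho^2}.
\]
Differentiating in $z$, with $\p_z\rho=z/\rho$ and $z^2=\rho^2-a^2$, we find
\begin{equation}\label{eq:identity}
\frac{r\sin(r\rho)}{\rho}=\p_zF+E,\qquad
E=\frac{a^2\,r\sin(r\rho)}{\rho^3}+\frac{z^2-a^2}{\rho^4}\,(1-\cos(r\rho)).
\end{equation}
We have $\p_rF=z\sin(r\rho)/\rho$, and $0\le1-\cos y\le\min\{y,y^2/2,2\}$ for
$y\ge0$. Hence, for $0<r\le R$,
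\[
|F|\le r,\qquad|\p_rF|\le1,\qquad
|E|\le E_R(z):=\frac{Ra^2}{(a^2+z^2)^{3/2}}
+\min\Bigl\{\frac{R^2}2,\frac2{z^2}\Bigr\}.
\]
Whatever the value of $a$, we have $\int_\R E_R\,dz=2R+4R$.

Now return to $z=z(r)$ and fix $\delta>0$. By \eqref{eq:identity} and the
chain rule,
\[
B(R):=\int_\delta^R\frac{r\sin(r\rho)}{\rho}\,z'\,dr
=\Bigl[F(r,z(r))\Bigr]_\delta^R-\int_\delta^R\p_rF\,dr+\int_\delta^RE\,z'\,dr
\]
for $R\ge\delta$. Because $z(r)$ is monotone, the last integral is at most
$\int_\R E_R\,dz$ in absolute value. Thus
\[
|B(R)|\le(R+\delta)+(R-\delta)+6R=8R .
\]
Finally, $w$ vanishes at infinity, so $R|w(R)|\le\int_R^\infty r|w'|\,dr$, and
\[
\Bigl|\int_\delta^RwB'\,dr\Bigr|
=\Bigl|w(R)B(R)-\int_\delta^Rw'B\,dr\Bigr|
\le8\int_0^\infty r|w'|\,dr .
\]
Letting $R\to\infty$ and $\delta\to0$, and using \eqref{eq:radial}, proves the
lemma.
\end{proof}

\section{Magneto-Coriolis waves}\label{sec:mcw}

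Write $r=|\xi|$ and $\omega=\sqrt{\Omega^2+\alpha^2r^2}$. We diagonalize $L$
by the classical splitting into eigenvectors of the curl.

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
Let $n=\xi/r$ and $Jv=i\,n\wedge v$. On $\xi^\perp\subset\mathbb C^3$ the map
$J$ is Hermitian and $J^2=1$. For $v\in\xi^\perp$, the projection of
$e_3\wedge v$ onto $\xi^\perp$ is
\[
-n\wedge\bigl(n\wedge(e_3\wedge v)\bigr)=n_3\,n\wedge v=-in_3Jv .
\]
Let $J$ act on both factors of $\xi^\perp\times\xi^\perp$. The symbol of $L$
is then
\[
\frac{i\xi_3}{r}\begin{pmatrix}2\Omega J&\alpha r\\ \alpha r&0\end{pmatrix}
=\frac{i\xi_3}{r}\,(\Omega J+\omega Z),\qquad
Z=\frac1\omega\begin{pmatrix}\Omega J&\alpha r\\ \alpha r&-\Omega J\end{pmatrix}.
\]
Since $J$ and $Z$ are commuting Hermitian involutions, the maps
\[
\Pi_{\kappa\nu}(\xi)=\tfrac14(1-\kappa J)(1-\nu Z)
\]
are orthogonal projections with sum $1$. On the range of
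$\Pi_{\kappa\nu}(\xi)$, the symbol of $L$ equals $-i\xi_3h_{\kappa\nu}(r)$.
\end{proof}

\begin{lemma}\label{lem:profile}
Each profile $h=h_{\kappa\nu}$ satisfies
\[
|h'(r)|\ge\tfrac12\,\zeta\min\{1,r^{-2}\},\qquad r|h''(r)|\le3|h'(r)|.
\]
\end{lemma}

\begin{proof}
Let $y=\kappa\nu\Omega/\omega\in(-1,1)$. Then $1-y^2=\alpha^2r^2/\omega^2$ and
$ry'=-y(1-y^2)$, so
\[
h'=-\frac{\kappa\Omega}{r^2}\,(1+y),\qquad
\frac{rh''}{h'}=-2-y(1-y)\in[-\tfrac94,0).
\]
As $1+y\ge\frac12(1-y^2)$, we get $|h'|\ge\alpha^2|\Omega|/(2\omega^2)$. It
remains to use $\omega^2\le(\Omega^2+\alpha^2)\max\{1,r^2\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decay}]
The entries of $\Pi_{\kappa\nu}(\xi)$ are polynomials in $\xi/r$,
$\Omega/\omega$ and $\alpha r/\omega$. Up to sign, the last two are dilates of
$\langle\xi\rangle^{-1}$ and $|\xi|\langle\xi\rangle^{-1}$. Hence
$|\p^\beta\Pi_{\kappa\nu}(\xi)|\le C_\beta|\xi|^{-|\beta|}$, uniformly in
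$\alpha$ and $\Omega$. It follows that the kernels of
$\psi(2^{-j}|D|)\Pi_{\kappa\nu}$ are uniformly bounded in $L^1$, so
$\Pi_{\kappa\nu}$ is uniformly bounded on $\dot B^s_{1,1}$. By
Lemma~\ref{lem:profile}, Theorem~\ref{thm:disp} applies to each of the four
branches with $m_0=0$, $m_\infty=2$ and $\zeta_0=\zeta_\infty=\zeta$.
\end{proof}

\subsection{Extension of the lifespan}
For $T>0$ set
\[
\Lambda(T)=\bigl(\zeta^{-1}\,T\log(1+\zeta T)\bigr)^{1/2}.
\]

\begin{lemma}\label{lem:strichartz}
If $s>3/2$ and $V\in\cH^s$, then
\[
\int_0^T\|\cL(t)V\|_{L^\infty}\,dt\le C_s\,\Lambda(T)\,\|V\|_{H^s}.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:rep}, it is enough to treat $I_h(t)f$ with
$h=h_{\kappa\nu}$ and scalar $f\in H^s$. Take $m(r)=\langle r\rangle^{-2s}$.
Lemma~\ref{lem:profile} gives
\[
|m/h'|+r|(m/h')'|\lesssim\zeta^{-1}\langle r\rangle^{2-2s}.
\]
Both $\langle r\rangle^{2-2s}$ and $r^2m$ are integrable on $(0,\infty)$. By
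Lemma~\ref{lem:kernel} and the trivial bound, the kernel of
$\langle D\rangle^{-2s}I_h(t)$ is therefore bounded by $C/(1+\zeta|t|)$.

Let $G(t,x)$ satisfy $\|G(t)\|_{L^1}\le1$ for $t\in[0,T]$, and put
$g=\int_0^TI_h(-t)G(t)\,dt$. Then
\begin{align*}
\|g\|_{H^{-s}}^2
&=\int_0^T\!\!\int_0^T
\bigl\langle\langle D\rangle^{-2s}I_h(\tau-t)G(t),G(\tau)\bigr\rangle\,dt\,d\tau\\
&\lesssim\int_0^T\!\!\int_0^T\frac{dt\,d\tau}{1+\zeta|t-\tau|}
\le2\Lambda(T)^2 .
\end{align*}
Hence
$|\int_0^T\langle I_h(t)f,G(t)\rangle\,dt|=|\langle f,g\rangle|
\lesssim\Lambda(T)\|f\|_{H^s}$. Take the supremum over $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be as in the statement, with $0<c\le\log2$ to be fixed. Then
$\zeta T\le\zeta^2\eps^{-2}$, and so
\begin{equation}\label{eq:small}
\eps^2\Lambda(T)^2=c\,\frac{\log(1+\zeta T)}{\log(2+\zeta^2\eps^{-2})}\le c .
\end{equation}
Let $U$ be the maximal solution from Proposition~\ref{prop:local}. On the
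interval $\mathcal I=[0,T]\cap[0,T_{\max})$ consider
\[
A(t)=\int_0^t\bigl(\|U(\tau)\|_{L^\infty}+\|\nabla U(\tau)\|_{L^\infty}\bigr)\,d\tau .
\]
We apply Lemma~\ref{lem:strichartz}, with $s=N-2>3/2$, to Duhamel's formula
\[
U(t)=\cL(t)U_0+\int_0^t\cL(t-\tau)\,Q(U(\tau))\,d\tau
\]
and to its first spatial derivatives. By Minkowski's inequality and Fubini's
theorem,
\[
A(t)\lesssim\Lambda(T)\Bigl(\eps+\int_0^t\|Q(U(\tau))\|_{H^{N-1}}\,d\tau\Bigr),
\qquad t\in\mathcal I .
\]
By \eqref{eq:tame} and \eqref{eq:energy}, the last integral is at most
$C\eps A(t)e^{C_0A(t)}$. Together with \eqref{eq:small}, this gives
\begin{equation}\label{eq:boot}
A(t)\le C_1\sqrt c\,\bigl(1+A(t)e^{C_0A(t)}\bigr),\qquad t\in\mathcal I,
\end{equation}
where $C_1$ depends only on $N$.

Put $A_*=C_0^{-1}\log2$ and fix $c$ so small that
$C_1\sqrt c\,(1+2A_*)<A_*$. By \eqref{eq:boot}, the continuous function $A$
never takes the value $A_*$. Since $A(0)=0$, we have $A<A_*$ on $\mathcal I$.
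Now \eqref{eq:energy} gives $\|U(t)\|_{H^N}\le2\eps$ on $\mathcal I$, and
Proposition~\ref{prop:local} forces $T_{\max}>T$.
\end{proof}

\appendix
\section{Local theory}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
This is the standard energy method (compare \cite[Chapter~3]{MB02}); we recall
it to show that $\alpha$ and $\Omega$ play no role. The operator $L$ is a
skew-adjoint Fourier multiplier, so it drops out of every energy identity. For
smooth divergence-free pairs,
\begin{align}
|\langle Q(U),U\rangle_{H^N}|
&\le C_0\|\nabla U\|_{L^\infty}\|U\|_{H^N}^2,\label{eq:a}\\
|\langle Q(U)-Q(V),U-V\rangle_{L^2}|
&\le C\|\nabla V\|_{L^\infty}\|U-V\|_{L^2}^2.\label{eq:b}
\end{align}
In both cases the top-order terms cancel after integration by parts. The
remainder in \eqref{eq:a} is bounded by the commutator estimate of Kato and
Ponce \cite{KP88},
\[
\|[\langle D\rangle^N,f]g\|_{L^2}\lesssim
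\|\nabla f\|_{L^\infty}\|g\|_{H^{N-1}}+\|f\|_{H^N}\|g\|_{L^\infty}.
\]
By density, \eqref{eq:b} holds on $\cH^N$, and it gives uniqueness in
$L^\infty_t\cH^N$.

Let $P_k=\mathbf 1_{\{|D|\le k\}}$, and solve the ordinary differential
equation $\p_tU_k=LU_k+P_kQ(U_k)$, $U_k(0)=P_kU_0$, in $P_k\cH^0$. By
\eqref{eq:a}, each $U_k$ satisfies \eqref{eq:energy}. Hence the $U_k$ are
bounded in $H^N$ for $|t|\le c_N/\|U_0\|_{H^N}$. By \eqref{eq:b} and the bound
$\|(1-P_k)Q(U_k)\|_{L^2}\lesssim k^{1-N}\|U_k\|_{H^N}^2$, they converge in
$C_tL^2$, and by interpolation in $C_tW^{1,\infty}$. The limit is a solution,
is weakly continuous in $H^N$, and satisfies \eqref{eq:energy}. By uniqueness,
\eqref{eq:energy} holds from any starting time and in both time directions.
Thus $\|U(t)\|_{H^N}$ is continuous, and $U\in C_t\cH^N$. The continuation
criterion follows because the existence time depends only on the $H^N$ norm of
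the data.
\end{proof}

\begin{thebibliography}{KPTW26}

\bibitem[Alf42]{Alf42}
H.~Alfv\'en.
\newblock Existence of electromagnetic-hydrodynamic waves.
\newblock {\em Nature}, 150:405--406, 1942.

\bibitem[Dut05]{Dut05}
A.~Dutrifoy.
\newblock Examples of dispersive effects in non-viscous rotating fluids.
\newblock {\em J. Math. Pures Appl.}, 84:331--356, 2005.

\bibitem[EW15]{EW15}
T.~M. Elgindi and K.~Widmayer.
\newblock Sharp decay estimates for an anisotropic linear semigroup and
applications to the surface quasi-geostrophic and inviscid Boussinesq systems.
\newblock {\em SIAM J. Math. Anal.}, 47(6):4672--4684, 2015.

\bibitem[GV92]{GV92}
J.~Ginibre and G.~Velo.
\newblock Smoothing properties and retarded estimates for some dispersive
evolution equations.
\newblock {\em Comm. Math. Phys.}, 144:163--188, 1992.

\bibitem[HLR$^+$19]{HLR19}
J.~Hickman, F.~Linares, O.~G. Ria\~no, K.~M. Rogers, and J.~Wright.
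\newblock On a higher dimensional version of the Benjamin--Ono equation.
\newblock {\em SIAM J. Math. Anal.}, 51(6):4544--4569, 2019.

\bibitem[KLT14]{KLT14}
Y.~Koh, S.~Lee, and R.~Takada.
\newblock Strichartz estimates for the Euler equations in the rotational
framework.
\newblock {\em J. Differential Equations}, 256(2):707--744, 2014.

\bibitem[KP88]{KP88}
T.~Kato and G.~Ponce.
\newblock Commutator estimates and the Euler and Navier--Stokes equations.
\newblock {\em Comm. Pure Appl. Math.}, 41:891--907, 1988.

\bibitem[KPTW26]{KPTW26}
H.~Ko, B.~Pausader, R.~Takada, and K.~Widmayer.
\newblock Increased lifespan for 3d compressible Euler flows with rotation.
\newblock {\em Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 2026.
\newblock DOI 10.4171/AIHPC/182.

\bibitem[KY26]{KY26}
N.~Knobel and Z.~Yao.
\newblock Dispersion of Magnetic-Coriolis waves.
\newblock arXiv:2611.06200, 2026.

\bibitem[Leh54]{Leh54}
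B.~Lehnert.
\newblock Magnetohydrodynamic waves under the action of the Coriolis force.
\newblock {\em Astrophys. J.}, 119:647, 1954.

\bibitem[MB02]{MB02}
A.~J. Majda and A.~L. Bertozzi.
\newblock {\em Vorticity and Incompressible Flow}.
\newblock Cambridge University Press, 2002.

\bibitem[Sch20]{Sch20}
R.~Schippa.
\newblock On the Cauchy problem for higher dimensional Benjamin--Ono and
Zakharov--Kuznetsov equations.
\newblock {\em Discrete Contin. Dyn. Syst.}, 40, 2020.
\newblock arXiv:1903.02027.

\bibitem[Tom75]{Tom75}
P.~A. Tomas.
\newblock A restriction theorem for the Fourier transform.
\newblock {\em Bull. Amer. Math. Soc.}, 81:477--478, 1975.

\end{thebibliography}

\end{document}
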